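# Stark control of spin-wave quantum memory beyond the field-inhomogeneity limit

Claude

*Autonomous unpublished manuscript*

## Abstract

The control pulses of a spin-wave quantum memory create coherent noise, which can be switched off by using the linear Stark effect to put two ion classes out of phase. The required phase is proportional to the local electric field, so a relative field error $\epsilon$ leaves a noise intensity of order $\epsilon^2$. In this article, we show theoretically that this limit can be removed. The Stark phase and the optical control field are reversed together at a frequency $\nu$. Inversion symmetry then gives the two classes opposite effective Rabi frequencies at any local field strength, so the noise cancels while the stored signal is recalled. For an arbitrary field profile, we prove that the coherent noise in the signal band is exponentially small in $\nu$ when the control field is prescribed. In the nonlinear Maxwell-Bloch model, it falls faster than any power of $\nu$ at every optical depth and linewidth. The price is noise in remote sidebands, which a sum rule shows to be unavoidable. We also show that a tilted field reduces the broadband noise in Y$_2$SiO$_5$ from order $\epsilon^2$ to $\epsilon^4$, and that no Stark sequence achieves a higher order.

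## I. INTRODUCTION

Quantum repeaters need memories that hold a photon until it is requested [1]. In the atomic frequency comb (AFC) scheme, two strong control pulses provide this function by moving an optical excitation to a spin level and back [2,3]. The same pulses produce fluorescence, free induction decay (FID) and off-resonantly excited echoes. The off-resonant echoes are emitted at the signal frequency, where no spectral filter can reject them [4].

The linear Stark effect gives control over the coherent part of this noise. In a centrosymmetric host, ions related by inversion have opposite Stark shifts, and a pulse that gives them phases $\pm\pi/2$ stops their collective emission. This has been used to silence echoes [5] and for on-demand AFC recall [6]. Alqedra *et al.* [7] combined it with spin-wave storage, reduced an FID by a factor of about 44, and identified field inhomogeneity as the theoretical limit. Xu *et al.* [8] recently used it in a four-level echo memory with backward retrieval, where the FID fell to below 20% of its original level.

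All of these schemes multiply the unwanted amplitude by $\cos\phi$, where $\phi$ is the local Stark phase. The pulse area can be tuned to null one spatial average of $\cos\phi$ [5], but noise sources with other spatial weights then survive. Field gradients [9] dephase the emission macroscopically and therefore do not act in all directions.

In this paper, we make the cancellation independent of $\phi$ by applying the Stark modulation during the control pulses. The noise is then created with opposite signs in the two classes. The idea is related to chopper stabilization of amplifiers [10] and to selection rules in periodically driven systems [11]. Exponentially accurate averaging is a known phenomenon [12], and our proofs adapt the device of shifting slow time relative to a fast phase [13]. To our knowledge, the protocol and the noise bounds below are new. The work is theoretical, and all numerical values are evaluations of the formulas given.

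## II. THEORY

We consider an ion with finitely many ground and excited hyperfine levels, and neglect relaxation during the sequence. Let $\Pi$ be the projector onto the excited levels and $P=1-2\Pi$. Let $D$ be the optical lowering operator, with $\|D\|\le1$, so that $PDP=-D$. The free Hamiltonian $H_0$ is written in the frame rotating at the control transition frequency $\omega_c$, with $\hbar=1$. We denote by $W$ the difference between its largest and smallest eigenvalues.

The two inversion-related classes, $p=\pm1$, acquire Stark phases $p\theta(t)$. As in Ref. [7], they are equally populated and otherwise equivalent. This excludes transitions with mixed electric and magnetic dipole character [14]. In the frame that removes the Stark shift, a light field with Rabi frequency $\mathcal E(t)$ gives

$$H_p=H_0-\tfrac12\left[\mathcal E e^{ip\theta}D^\dagger+\text{h.c.}\right],\tag{1}$$

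and the mean polarization is

$$\mathcal P=\tfrac12\sum_p e^{-ip\theta}\,\mathrm{Tr}(D\rho_p).\tag{2}$$

By coherent noise we mean the emission from $\mathcal P$ when no signal is stored and the ions start in the ground levels. This includes the FID and all echoes generated by the control pulses.

In the static scheme, $\theta=\phi$ during the control pulses. Returning $\theta$ to zero multiplies the noise polarization by $\cos\phi$. For $\phi=(1+\epsilon)\pi/2$, a fraction $\sin^2(\pi\epsilon/2)$ of the intensity remains.

We instead take

$$\theta(t)=\phi\,G(t)\,q(\nu t+\psi),\qquad \mathcal E(t)=\Omega(t)\,c(\nu t+\psi).\tag{3}$$

Here $\Omega$ is the control envelope, and the gate $G$ equals one during the control pulses and zero during absorption and recall. The amplitude $\phi$ may vary arbitrarily across the crystal. The waveforms $q$ (real) and $c$ (complex) are piecewise continuous, have modulus at most one, and satisfy

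$$q(\chi+\pi)=-q(\chi),\qquad c(\chi+\pi)=-c(\chi).\tag{4}$$

Finite switching times and a phase lag between $c$ and $q$ are therefore allowed.

During a control pulse, class $p$ is driven by $\Omega v_p$, where

$$v_p=c\cos(\phi q)+ip\,c\sin(\phi q).\tag{5}$$

The first term changes sign every half period and has zero mean. We call its maximum modulus $\kappa\le1$. The second term has period $\pi$. The mean of $v_p$ is thus $ip\gamma$, with

$$\gamma=\frac1{2\pi}\int_0^{2\pi}c\,\sin(\phi q)\,d\chi.\tag{6}$$

A field error changes the size of the effective Rabi frequency, but cannot change the relative sign between the classes. The noise is odd in the control field, so it cancels. The signal undergoes two transfers, so the sign drops out.

## III. PROPOSED EXPERIMENT

The signal is first absorbed by the comb with no electric field applied. The modulation is then ramped on, the two control pulses are applied, and the modulation is ramped off before the echo. It may also be off during the spin storage. Two choices of waveform are useful.

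(i) *Square wave.* Take $c=q=\pm1$ and $\phi\approx\pi/2$, so that $\gamma=\sin\phi$ and $\kappa=|\cos\phi|$. At exactly $\phi=\pi/2$, the ions see the same drive as in Ref. [7]. The stored echo also stays silenced while $G=1$.

(ii) *Sine wave.* Take $q=\sin\chi$ and $c=e^{-i\chi}$. The control laser is simply tuned to $\omega_c+\nu$ and drives the first Stark sideband, with $|\gamma|=|J_1(\phi)|$. The control pulses must then fit between comb rephasings, as in the ordinary AFC scheme.

As an example, we use choice (ii) in Pr$^{3+}$:Y$_2$SiO$_5$, with $\nu/2\pi=110$ MHz and $1.5\le\phi\le2.2$. This range corresponds to a field variation of $\pm19\%$. The pulse parameters of Ref. [7] imply a Stark coefficient of about 110 kHz/(V/cm). The required amplitude is therefore about 1.8 kV/cm, or 18 V across a 100 μm gap. The control envelope is

$$\Omega(t)=\Omega_0[\operatorname{sech}\beta t]^{1+i\mu},\tag{7}$$

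with $\beta=\pi\ \mu\mathrm s^{-1}$, $\mu=3$ and $\Omega_0=7\beta$. This gives a 3 MHz chirp.

The ground and excited hyperfine levels span 27.5 MHz and 9.4 MHz [15]. Every ion with a transition within 13 MHz of $\omega_c$ therefore has $W/2\pi\le50$ MHz. This includes all ions that radiate in the signal band, which lies 10.2 MHz from $\omega_c$.

## IV. RESULTS AND DISCUSSION

### A. Suppression of coherent noise

We first treat the local control field as given. Let $S_p(\psi)$ be the propagator for one pulse, in the interaction picture of $H_0$. Assume that $\Omega$ is analytic for $|\mathrm{Im}\,t|\le a$ and uniformly integrable along horizontal lines in this strip. Define

$$K=\int k(t)\,dt,\qquad k(t)=\tfrac14\big(|\Omega(t+ia)|+|\Omega(t-ia)|\big).\tag{8}$$

Then, for every $\phi$ and $\psi$,

$$\boxed{\;\xi\equiv\|S_--PS_+P\|\le\frac{8\kappa K\,e^{K}}{1-e^{-2a\nu}}\;e^{-a(\nu-W)}.\;}\tag{9}$$

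The quantity $\xi$ bounds the noise. The initial state commutes with $P$, so after the pulse $\|\rho_--P\rho_+P\|_1\le2\xi$. Conjugation by $P$ reverses the optical block of a density matrix, and hence $|\mathcal P|\le\xi$ once the modulation is off.

For several pulses the values of $\xi$ add. This remains true with magnetic decoupling pulses in between, since they commute with $P$ and act equally on both classes. The cancellation is local, so it applies to emission in every direction.

To prove Eq. (9), note that Eq. (4) gives $v_+(\chi+\pi)=-v_-(\chi)$. Consequently,

$$S_-(\psi)=PS_+(\psi+\pi)P.\tag{10}$$

Writing $S_+(\psi)=\sum_nS_ne^{in\psi}$, we obtain

$$\xi\le2\sum_{n\ \rm odd}\|S_n\|.\tag{11}$$

Let $S(u,\psi)$ be the propagator of class $+$ when the envelope alone is shifted to $\Omega(t+u)$, and let $S_n(u)$ be its Fourier coefficients. For real $u$, a change of time variable gives $S(u,\psi)=e^{-iH_0u}S_+(\psi-\nu u)e^{iH_0u}$. Thus

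$$S_n=e^{in\nu u}\,e^{iH_0u}S_n(u)e^{-iH_0u}.\tag{12}$$

We continue the interaction to complex $u$ as

$$V=-\tfrac12\left[\Omega(t+u)v_+D^\dagger+\Omega(t+u^*)^*v_+^*D\right].$$

The Dyson series converges uniformly in the strip, so Eq. (12) holds there. Choosing $u=ia\,\mathrm{sgn}\,n$ gives

$$\|S_n\|\le e^{-a(|n|\nu-W)}\|S_n(u)\|.\tag{13}$$

It remains to bound $S_n(u)$ for odd $n$. Let $V^0$ and $S^0$ be the interaction and propagator obtained by dropping the first term of Eq. (5). Since $S^0$ has period $\pi$ in $\psi$, it has no odd Fourier coefficients.

At $u=\pm ia$, the anti-Hermitian parts of both $V$ and $V^0$ have norm at most $k(t)$. Both propagators therefore grow at a rate of at most $k(t)$. In addition, $\|V-V^0\|\le2\kappa k(t)$. Duhamel's formula now yields

$$\|S_n(u)\|\le\sup_\psi\|S-S^0\|\le2\kappa Ke^K.$$

Inserting this in Eq. (13) and summing the geometric series in Eq. (11) proves Eq. (9).

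For the pulse in Eq. (7) and $0\le y<\pi/2$, we use $|\cosh(x+iy)|\ge\cosh x\cos y$ and $|\arg\cosh(x+iy)|\le y$. These give

$$K\le\frac{\pi\Omega_0}{2\beta}\,\frac{\cosh(\mu\beta a)}{\cos(\beta a)}.\tag{14}$$

With the parameters of Sec. III and $\beta a=0.4$, we find $K<21.7$ and $a(\nu-W)\ge48$. Hence $\xi<10^{-9}$ per pulse. With the same $\pm19\%$ field variation, the static scheme leaves up to 29% of the noise amplitude.

Our bound lies far below the relative amplitude $10^{-5}$ set by number fluctuations in an ensemble of $10^{10}$ ions [6]. Field inhomogeneity thus ceases to be the limiting factor. The value quoted refers to the untruncated envelope, and cutting its tails can add up to the removed pulse area to $\xi$. Smooth pulses of finite duration are covered in Sec. IV C.

### B. Recall of the signal

A weak stored signal is a perturbation $\delta\rho$ that is the same in both classes and obeys $P\,\delta\rho\,P=-\delta\rho$. After the control sequence, Eq. (9) gives $\delta\rho_-=-P\,\delta\rho_+P$, up to the same exponentially small error. The optical blocks of the two classes are then equal. The signal is therefore back in phase for every $\phi$.

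To find the transfer efficiency, let $\bar S_p$ be the propagator with $v_p$ replaced by its mean $ip\gamma$. The difference $v_p-ip\gamma$ has a time primitive of modulus at most $2\pi/\nu$. We integrate Duhamel's formula once by parts and use $\|[H_0,D]\|\le W$. This gives

$$\|S_p-\bar S_p\|\le\frac{\pi}{\nu}\int\left(|\dot\Omega|+W|\Omega|+|\Omega|^2\right)dt.\tag{15}$$

As $\nu$ increases, the memory therefore approaches the ordinary spin-wave memory with its Rabi frequency multiplied by $|\gamma|$.

Chirped pulses tolerate this factor [16]. Consider an isolated transition with detuning $\delta$, driven by Eq. (7) with effective peak Rabi frequency $\Omega_1$. The transfer probability is known to be [17]

$$P_T=\frac{\cosh\pi\mu-\cos\left(\pi\sqrt{\Omega_1^2/\beta^2-\mu^2}\right)}{\cosh\pi\mu+\cosh(\pi\delta/\beta)}.\tag{16}$$

Two identical pulses return the amplitude $-P_T$, apart from free precession, so they add no field-dependent phase.

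In our example, $J_1(\phi)>0.555$ and the control transition has relative strength 0.60 [15]. Thus $\Omega_1\ge\mu\beta$ throughout the range of $\phi$. In the averaged dynamics, Eq. (16) then gives $P_T>0.97$ for $|\delta|/2\pi\le0.9$ MHz, which covers the four comb peaks of Ref. [7]. We estimate the leading correction to be a light shift of order $\Omega_0^2/4\nu\approx2\pi\times30$ kHz, which is small compared with the chirp.

### C. Optically thick crystals

In a thick crystal, the control pulses are reshaped and the ions are also driven by each other's emission. We now show that the suppression survives these effects, even when $\nu$ lies inside the inhomogeneous line.

Write $H_0=\delta\Pi+H_{\rm hf}$. Let $n_g(z,\delta)\ge0$ be the initial spectral density in ground level $g$, integrable in $\delta$ and normalized to include the optical coupling. Its Fourier transform in $\delta$ is $\hat n_g(z,\tau)$. We assume that the complex linear absorption coefficient is bounded,

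$$\left|\int_0^\infty\hat n_g(z,\tau)e^{i\omega\tau}d\tau\right|\le\alpha_*\qquad(\mathrm{Im}\,\omega>0).\tag{17}$$

Taking the real part as $\mathrm{Im}\,\omega\to0$ gives $\pi n_g\le\alpha_*$. In retarded time, the one-dimensional Maxwell-Bloch equations read

$$\partial_z\mathcal E=\frac i2\sum_pe^{-ip\theta}\,\Phi_z[e^{ip\theta}\mathcal E],\qquad\Phi_z[w]=\int d\delta\,\mathrm{Tr}(D\rho).\tag{18}$$

Here $\rho$ starts from $\sum_gn_g|g\rangle\langle g|$ and evolves under $H_0-\frac12(wD^\dagger+\text{h.c.})$. Equation (3) now specifies the input at $z=0$, and $\phi=\phi(z)$ is any bounded profile.

Let $\Omega$, $G$ and a detection mode $f$ be smooth, with $\Omega$ and $f$ supported inside $(0,T)$. The envelope $\Omega$ may contain any number of pulses. For a crystal of length $L$ and every integer $\ell\ge1$,

$$\boxed{\;\left|\int f^*(t)\,\mathcal E(L,t)\,dt\right|\le C_\ell\,\nu^{-\ell}.\;}\tag{19}$$

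The constant depends only on $\ell$, $T$, $\alpha_*L$, the number of levels, $\sup|\phi|$, and bounds on $\Omega$, $G$, $f$ and their first $\ell$ derivatives. It does not depend on the inhomogeneous linewidth or on the shape of $\phi(z)$. The coherent photon number in the mode $f$ is proportional to the square of the left side.

The proof has three steps. All norms are those of $L^2(0,T)$.

*First, we bound the response.* Expand $\Phi_z[w]$ in a Dyson series in the hyperfine basis. Only odd orders $m$ occur. The order-$m$ term is a sum of at most $C^m$ integrals with bounded coefficients, where $C$ depends on the number of levels. Each has the form

$$\int_{0<t_1<\dots<t_m<t}\hat n_g(z,\,t\pm t_1+\tau_*)\prod_{j=1}^m w^{\#}(t_j)\,dt_j,$$

apart from phase factors that each depend on a single time. Here $w^\#$ is $w$ or $w^*$, and $\tau_*$ depends only on $t_2,\dots,t_m$. This form arises because the ion is in an optical coherence during both the first and the last time interval.

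For $m=1$, the integral is a causal convolution, with norm at most $\alpha_*\|w\|$ by Eq. (17). For $m\ge3$, fix $t_2,\dots,t_m$. The $t_1$ integral is a convolution of $\hat n_g$ with a truncated and possibly reflected copy of $w^\#$. By Plancherel's theorem, its norm is at most $2\alpha_*\|w\|$. Applying the Cauchy-Schwarz inequality to the remaining ordered times gives, with a new constant $C$,

$$\|\Phi_z^{(m)}[w]\|\le\alpha_*\,C^m\,\frac{T^{(m-1)/2}}{\sqrt{(m-1)!}}\,\|w\|^m.\tag{20}$$

The same bound holds with $m$ different functions in place of $w$. Hence $\Phi_z$ is smooth, and all its derivatives are bounded on bounded sets.

*Second, we shift the envelopes.* Equations (1) and (18) give the energy balance

$$\partial_z|\mathcal E|^2=-\partial_t\sum_p\int d\delta\,\mathrm{Tr}(\Pi\rho_p).$$

The ions start unexcited, so $\|\mathcal E(z)\|\le\|\Omega\|$. Equation (18) therefore has a unique solution up to $z=L$.

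Replace $\Omega(t)$ and $G(t)$ by $\Omega(t+u)$ and $G(t+u)$ for small real $u$, and call the solution $\mathcal E(z,t;u,\psi)$. Derivatives with respect to $u$ never act on $c$ or $q$, so they produce no factors of $\nu$. Each $\partial_u^\ell\mathcal E$ obeys a linear equation in $z$ with bounded coefficients and a source built from lower derivatives. Induction and Grönwall's inequality bound it independently of $\nu$ and $\psi$. It follows that

$$N(u,\psi)=\int f^*(t+u)\,\mathcal E(L,t;u,\psi)\,dt$$

satisfies $|\partial_u^\ell N|\le C'_\ell$. The initial state is stationary, so $N(u,\psi)=N(0,\psi-\nu u)$. Thus

$$|\partial_\psi^\ell N(0,\psi)|\le C'_\ell\,\nu^{-\ell}.\tag{21}$$

*Third, we use the symmetry.* The right side of Eq. (18) is even in $\theta$, because of the sum over $p$, and odd in $\mathcal E$. The shift $\psi\to\psi+\pi$ reverses both $\theta$ and the input field. By uniqueness, $N(0,\psi+\pi)=-N(0,\psi)$.

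Any function with this property obeys $2N(\psi)=-\int_\psi^{\psi+\pi}N'$, so that $\sup|N|\le\frac\pi2\sup|N'|$. Its derivatives have the same property. Applying the inequality $\ell$ times and using Eq. (21) proves Eq. (19).

The constants $C_\ell$ obtained in this way are too large for design purposes. Equation (19) shows that propagation creates no noise floor at any finite order in $1/\nu$.

### D. Broadband suppression

Equation (9) does not protect ions detuned by about $\nu$ or more. We therefore ask how well noise can be suppressed at all detunings at once.

In Y$_2$SiO$_5$, the dipole difference has four orientations, $\pm\mu_b\hat{\mathbf b}\pm\mu_\perp\hat{\mathbf u}$, with $\hat{\mathbf u}\perp\hat{\mathbf b}$. Their interference in Stark-modulated echoes was analyzed by Graf *et al.* [18]. We take all four to be optically equivalent, which holds at zero magnetic field for light polarized along or perpendicular to $\hat{\mathbf b}$. A short field pulse gives them phases $\pm A\pm B$ and multiplies their mean coherence by

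$$F=\cos A\cos B.\tag{22}$$

A field along $\hat{\mathbf b}$ has $B=0$ and gives a simple zero. We instead choose $A=B=\pi/2$, where two zeros coincide. If each field component has a relative error of at most $\epsilon\le1$, then

$$F^2\le\sin^4(\pi\epsilon/2).\tag{23}$$

This needs no modulation. The static sequence of Ref. [7] is used with a tilted field, and the second pulse has reversed polarity, so that the signal phases cancel exactly.

For Pr$^{3+}$, whose dipoles lie 12.4° from $\hat{\mathbf b}$, the field is set at 77.6° from $\hat{\mathbf b}$ in the plane of the dipoles. The required area is 4.7 times larger than for a field along $\hat{\mathbf b}$. At $\epsilon=0.1$, the guaranteed suppression rises from about 40 to about 1700. An imbalance $\zeta$ between the two inversion pairs adds $-\zeta\sin A\sin B$ to $F$, so it must be kept below about $(\pi\epsilon/2)^2$.

The scaling also holds in a thick crystal, for an instantaneous field pulse. After that pulse all four classes see the same Hamiltonian, so only their average $\bar\rho$ matters. Let $r(t)=\sup_z\int d\delta\,\|\bar\rho_{eg}\|_1$ and $n_{\rm tot}=\sup_z\sum_g\int n_g\,d\delta$. Then $|\mathcal E|\le Lr$, and $r$ grows at a rate of at most $n_{\rm tot}|\mathcal E|/2$. By Grönwall's inequality, the emitted amplitude over a fixed interval is of order $\sup|F|$.

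No sequence improves on this order. Consider a weakly driven transition with arbitrary optical and electric waveforms, and scale the electric field by a factor $\lambda$. Let $A(t)$ and $B(t)$ be the nominal Stark phases accumulated between $t$ and the observation time $T$. The mean coherence is

$$\bar\rho_{eg}(\delta)=\frac i2\int\mathcal E(t)\cos[\lambda A(t)]\cos[\lambda B(t)]\,e^{-i\delta(T-t)}dt.$$

Let $R$ be $\int|\bar\rho_{eg}|^2d\delta$ divided by its value without an electric field. Plancherel's theorem gives the sum rule

$$R=\frac{\int|\mathcal E|^2\cos^2(\lambda A)\cos^2(\lambda B)\,dt}{\int|\mathcal E|^2dt}.\tag{24}$$

Averaging uniformly over $|\lambda-1|\le\epsilon\le1/3$, every sequence obeys

$$\langle R\rangle\ge\left(\frac{\epsilon}{2e}\right)^2\ \ \text{for fields along }\hat{\mathbf b},\qquad\langle R\rangle\ge\left(\frac{\epsilon}{2e}\right)^4\ \ \text{for arbitrary fields}.\tag{25}$$

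By Jensen's inequality, both bounds follow if $\langle\ln|\cos\lambda A|\rangle\ge\ln(\epsilon/2e)$ for every real $A$. For $|A|\le\pi/4$ this is immediate, since $\cos\lambda A\ge1/2$.

Otherwise, $\lambda A$ covers an interval of length at least $\pi\epsilon/2$. Divide it into equal pieces whose length $y$ lies between $\pi\epsilon/2$ and $\pi$. The mean of $\ln|\cos|$ over a piece is smallest when the piece is centered on a zero. Using $|\sin x|\ge2|x|/\pi$ for $|x|\le\pi/2$, this mean is at least $\ln(y/\pi)-1\ge\ln(\epsilon/2e)$. This proves Eq. (25).

The tilted field thus attains the optimal broadband order. Equation (25) also shows that any scheme which does better in the signal band must leave coherence at other detunings, if ions are present there.

### E. Fluorescence estimation

Neither method reduces incoherent fluorescence. The tilted field leaves the excited populations, and hence the estimate of Ref. [7], unchanged. In the modulated scheme, Eq. (15) shows that ions in the signal band are excited as by an ordinary pulse of the same effective Rabi frequency. However, the harmonics of $v_p$ also address other ions.

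Write $v_p=\sum_nv_{p,n}e^{-in\chi}$. For weak pulses that are narrow compared with $\nu$ and with the spectral windows, the first-order absorption coefficient of the control light is

$$\alpha_{\rm eff}=\tfrac12\sum_{p,n}|v_{p,n}|^2\,\alpha(\omega_c+n\nu).\tag{26}$$

For the square wave, the weight is $\sin^2\phi$ at $\omega_c$ and $\cos^2\phi$ in total at the odd sidebands. For the sine wave, the weights are squared Bessel functions of $\phi$.

If the sidebands fall on unburned ions, their absorption can greatly exceed the off-resonant absorption inside the window, and they produce both fluorescence and FID. In a broad line, transmission windows should therefore be burned at the significant sidebands. For the sine wave, such windows are also needed to transmit the control laser. The remaining sideband noise lies near multiples of $\nu$ from $\omega_c$, where a coarse filter can reject it. If all ions have $W$ well below $\nu$, Eq. (9) applies to the whole ensemble and no filter is needed for coherent noise.

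## V. CONCLUSION

We have shown that electric field inhomogeneity need not limit Stark suppression of coherent noise in a spin-wave memory. Reversing the Stark phase together with the control field makes the cancellation a consequence of inversion symmetry. The noise in the signal band, including echoes at the signal frequency, is then exponentially small in the modulation frequency for a prescribed control field. With nonlinear propagation included, it is smaller than any inverse power of that frequency. Where sideband noise is unacceptable, a tilted static field improves the broadband suppression from second to fourth order in the field error, which is the best order possible in Y$_2$SiO$_5$. Fluorescence remains, and both schemes await an experimental test.

## References

[1] H.-J. Briegel, W. Dür, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. **81**, 5932 (1998).

[2] M. Afzelius, C. Simon, H. de Riedmatten, and N. Gisin, Phys. Rev. A **79**, 052329 (2009).

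[3] M. Afzelius *et al.*, Phys. Rev. Lett. **104**, 040503 (2010).

[4] N. Timoney, I. Usmani, P. Jobez, M. Afzelius, and N. Gisin, Phys. Rev. A **88**, 022324 (2013).

[5] A. Arcangeli, A. Ferrier, and Ph. Goldner, Phys. Rev. A **93**, 062303 (2016).

[6] S. P. Horvath *et al.*, Phys. Rev. Res. **3**, 023099 (2021).

[7] M. K. Alqedra, S. P. Horvath, A. Kinos, A. Walther, S. Kröll, and L. Rippe, arXiv:2211.17206 (2022).

[8] Z. Xu *et al.*, arXiv:2605.11786 (2026).

[9] J. Minář *et al.*, New J. Phys. **11**, 113019 (2009); D. L. McAuslan *et al.*, arXiv:1104.4134 (2011).

[10] C. C. Enz and G. C. Temes, Proc. IEEE **84**, 1584 (1996).

[11] O. E. Alon, V. Averbukh, and N. Moiseyev, Phys. Rev. Lett. **80**, 3743 (1998).

[12] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[13] B. Fiedler and J. Scheurle, Mem. Am. Math. Soc. **119**, No. 570 (1996).

[14] R. L. Ahlefeldt, A. Lyasota, J. Smith, J. Ren, and M. J. Sellars, arXiv:2306.12007 (2023).

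[15] M. Nilsson, L. Rippe, S. Kröll, R. Klieber, and D. Suter, Phys. Rev. B **70**, 214116 (2004).

[16] J. Minář, N. Sangouard, M. Afzelius, H. de Riedmatten, and N. Gisin, Phys. Rev. A **82**, 042309 (2010).

[17] F. T. Hioe, Phys. Rev. A **30**, 2100 (1984); M. S. Silver, R. I. Joseph, and D. I. Hoult, Phys. Rev. A **31**, 2753 (1985).

[18] F. R. Graf, A. Renn, U. P. Wild, and M. Mitsunaga, Phys. Rev. B **55**, 11225 (1997).
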